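# Multiplying quasisymmetric hook Schur functions: the general rule, the positive multipliers, and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason and Niese proved a Littlewood–Richardson rule for a quasisymmetric hook Schur function times a hook Schur function. We extend it to a signed rule for any two quasisymmetric hook Schur functions, over any signed alphabet. We prove a converse to their theorem: the only multipliers that preserve positivity are the nonnegative combinations of hook Schur functions. We also prove that the general structure constants are universal. Every integer permanent is one of them, and they are GapP-complete in unary, even when one factor has only two distinct part sizes. Hence no cancellation-free rule exists unless the polynomial hierarchy collapses.

## 1. Introduction

A *signed alphabet* $\mathcal Z$ is a totally ordered set whose letters are each even or odd. Write $a\prec b$ if $a<b$, or if $a=b$ is even. In the diagram of a composition $\alpha$, cell $(i,j)$ lies in row $i$ from the bottom and in column $j$. A *hook composition tableau* is a filling $F$ by letters of $\mathcal Z$ satisfying the following conditions.

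- **(H1)** $F(i,j)\prec F(i,j+1)$.
- **(H2)** $F(i+1,1)\not\prec F(i,1)$.
- **(H3)** If $i<i'$, $j\ge1$ and $F(i',j)\prec F(i,j+1)$, then the cell $(i',j+1)$ exists and $F(i,j+1)\not\prec F(i',j+1)$.

Let $HQ_\alpha=HQ_\alpha(\mathcal Z)$ be the weight generating function of these tableaux. If $\mathcal Z$ consists of $k$ even letters followed by $l$ odd letters, this is the quasisymmetric $(k,l)$-hook Schur function of Mason and Niese [MN]. If all letters are even, it is the Young quasisymmetric Schur function $CS_\alpha$ [LMW]. Let $HS_\mu$ be the Berele–Regev hook Schur function [BR] in the even and odd variables. Let $\lambda(\alpha)$ be the decreasing rearrangement of $\alpha$.

### Previous results

Haglund, Luoto, Mason and van Willigenburg [HLMW2] proved, up to a reversal of conventions, that
$$CS_\alpha\, s_\mu=\sum_\gamma L^\gamma_{\alpha\mu}\,CS_\gamma ,$$
where $L^\gamma_{\alpha\mu}$ counts Littlewood–Richardson composition tableaux. Mason and Niese proved, for the $(k,l)$ alphabet, that
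$$HS_\mu=\sum_{\lambda(\beta)=\mu}HQ_\beta,\qquad HQ_\alpha\,HS_\mu=\sum_\gamma L^\gamma_{\alpha\mu}\,HQ_\gamma. \tag{1}$$
Related results include a row-strict rule [Fe], a Remmel–Whitney rule [Ni], and a recent $t$-analogue for Demazure atoms [DJL]. All of these require one symmetric factor.

Without that hypothesis, negative coefficients occur [HLMW1]. Pak and Robichaux [PR] used Möbius inversion to show that the structure constants of quasisymmetric Schur functions, Demazure atoms and key polynomials lie in $\mathsf{GapP}=\#\mathsf P-\#\mathsf P$. I know of no earlier matching hardness result, and of no converse to (1).

### New results

For a composition $\gamma$, let $\mathrm{key}(\gamma)$ be the tableau whose $j$th column is $\{i:\gamma_i\ge j\}$. Let $\mathrm{Tab}(\gamma)$ be the set of semistandard tableaux of shape $\lambda(\gamma)$ whose right key [LS] is entrywise at most $\mathrm{key}(\gamma)$. Write $\mathrm{wt}_i$ for the number of entries equal to $i$.

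**Theorem 1 (general rule).** *For every signed alphabet and all compositions $\alpha,\beta$,*
$$HQ_\alpha\,HQ_\beta=\sum_\gamma C^\gamma_{\alpha\beta}\,HQ_\gamma .$$
*For $\gamma$ of length $n$, the coefficient is $C^\gamma_{\alpha\beta}=\sum\operatorname{sgn}(w)$, summed over all quadruples $(U,V,T,w)$ such that:*

- *$U$ and $V$ are hook composition tableaux of shapes $\alpha$ and $\beta$ over the even alphabet $\{1,\dots,n\}$;*
- *$T\in\mathrm{Tab}(\gamma)$ and $w\in S_n$;*
- *$\mathrm{wt}_i(U)+\mathrm{wt}_i(V)=\mathrm{wt}_i(T)+w(i)-i$ for all $i$.*

*Moreover $\sum_{\lambda(\beta)=\mu}C^\gamma_{\alpha\beta}=L^\gamma_{\alpha\mu}$, and (1) holds for every signed alphabet.*

The expansion is unique once $\mathcal Z$ has $|\alpha|+|\beta|$ letters of one parity (Lemma 5).

**Theorem 2 (converse to the Littlewood–Richardson rule).** *Let $\mathcal Z$ be infinite, and let $f$ be a finite real linear combination of the $HQ_\beta$. The following are equivalent.*

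1. *For every $\alpha$, the product $HQ_\alpha f$ is a nonnegative combination of the $HQ_\gamma$.*
2. *The coefficient of $HQ_\gamma$ in $HQ_\alpha f$ is nonnegative whenever $\gamma$ is a rectangle of the same length as $\alpha$.*
3. *$f$ is a nonnegative combination of hook Schur functions.*

For $E\in\mathbb Z^{m\times m'}$, $u\in\mathbb N^m$ and $v\in\mathbb N^{m'}$, put
$$K(E,u,v)=[x^uy^v]\prod_{s,t}(1-x_sy_t)^{-E_{st}}.$$
If $m=m'$ and $u=v=(1,\dots,1)$, this is the permanent of $E$. All integers in computational statements are written in **unary**.

**Theorem 3 (universality).** *From $E,u,v$ one can construct, in polynomial time, compositions $\alpha,\beta,\gamma$ of equal length such that $\beta$ has exactly two distinct part sizes and*
$$C^\gamma_{\alpha\beta}=K(E,u,v).$$

**Corollary 4.** *The following hold even when $\beta$ is restricted to have two distinct part sizes.*

1. *For every $g\in\mathsf{GapP}$ there is a polynomial-time map $z\mapsto(\alpha,\beta,\gamma)$ with $g(z)=C^\gamma_{\alpha\beta}$.*
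2. *Deciding $C^\gamma_{\alpha\beta}=0$ is $\mathsf{C_=P}$-complete, and deciding $C^\gamma_{\alpha\beta}>0$ is $\mathsf{PP}$-complete, under many-one reductions.*
3. *Unless $\mathsf{PH}=\Sigma_2^{\mathsf p}$, no $\#\mathsf P$ function agrees with $C^\gamma_{\alpha\beta}$ on all triples where $C^\gamma_{\alpha\beta}\ge0$. In particular $|C^\gamma_{\alpha\beta}|$ is then not in $\#\mathsf P$.*

*The same statements hold for the structure constants of Demazure atoms and of key polynomials.*

If $\beta$ has one part size, then $HQ_\beta=HS_\beta$ and (1) is a $\#\mathsf P$ rule. Part 3 excludes, already for two part sizes, any cancellation-free rule whose objects have polynomial size and can be recognized in polynomial time. So this threshold is sharp.

Theorem 1 follows quickly from superization and Fu–Lascoux duality. The main contributions are Theorems 2 and 3 and Corollary 4. To my knowledge they are new even for ordinary quasisymmetric Schur functions.

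The proof of Theorem 3 uses an idea from Hodges's disproof of the Reiner–Shimozono conjecture [Ho, §2]: inside the Fu–Lascoux constant term, key polynomials with widely spaced exponents can be replaced by products of geometric series. We prove a version for atoms that allows non-dominant perturbations of the exponents. This freedom lets the constant term simulate a register machine.

## 2. Signed alphabets

For $D\subseteq[n-1]$, call a sequence $a_1\le\dots\le a_n$ in $\mathcal Z$ *$D$-admissible* if $a_i=a_{i+1}$ even implies $i\notin D$, and $a_i=a_{i+1}$ odd implies $i\in D$. Let $F_{n,D}(\mathcal Z)$ be the generating function of these sequences. Over an infinite even alphabet these form Gessel's basis $F_{n,D}$ of $\mathrm{QSym}$.

Let $\Phi$ be the linear map $F_{n,D}\mapsto F_{n,D}(\mathcal Z)$. This is the standard superization; see [HHLRU, Kw, NT].

**Lemma 5.** *The map $\Phi$ is a ring homomorphism with $\Phi(s_\mu)=HS_\mu$ and $\Phi(CS_\alpha)=HQ_\alpha$. It is injective in degree $n$ if $\mathcal Z$ has $n$ letters of one parity.*

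For the $(k,l)$ alphabet, the formula for $\Phi(CS_\alpha)$ is stated in [MN, §4].

*Proof.* Standardize words by numbering equal even letters from left to right and equal odd letters from right to left. The words with standardization $\sigma$ have generating function $F_{n,\mathrm{Des}(\sigma^{-1})}(\mathcal Z)$. The product of the functions for $\sigma$ and $\sigma'$ is the sum of the functions for all permutations whose prefix and suffix standardize to $\sigma$ and $\sigma'$. This rule does not depend on $\mathcal Z$, so $\Phi$ is multiplicative. Also
$$\sum_r\Phi(h_r)t^r=\prod_{a\text{ even}}(1-z_at)^{-1}\prod_{a\text{ odd}}(1+z_at),$$
which gives $\Phi(s_\mu)=HS_\mu$.

For injectivity, keep $n$ variables of one parity and set the others to zero. Then $F_{n,D}(\mathcal Z)$ becomes $F_{n,D}$ or $F_{n,[n-1]\setminus D}$ in $n$ variables. Each of these two families is linearly independent.

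It remains to compute $\Phi(CS_\alpha)$. Let $T$ be a bijective filling of $\alpha$ by $[n]$. Let $D(T)$ be the set of $i$ such that $i+1$ lies weakly left of $i$. Call $T$ *standard* if it satisfies (H1)–(H3). Call a filling $F$ *compatible* with $T$ if it arises by substituting a $D(T)$-admissible sequence into $T$.

Equivalently, $T$ numbers the cells in weakly increasing order of $F$, with equal even letters in strictly increasing column order and equal odd letters in weakly decreasing column order. For a compatible pair we therefore have:

- (i) If the column of cell $P$ is strictly left of that of $P'$, then $F(P)\prec F(P')$ if and only if $T(P)<T(P')$.
- (ii) If $P,P'$ share a column and $T(P)<T(P')$, then $F(P')\not\prec F(P)$.

By (i) and (ii), every filling compatible with a standard $T$ is a hook composition tableau.

Conversely, let $F$ be a hook composition tableau. A letter repeated within a column is odd. This follows from (H2) in the first column, and from (H1) and (H3) in the others.

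A compatible standard $T$ must number such repeats upward in the first column, by (H2). In the other columns it must number them downward. Indeed, suppose $F(i,j+1)=F(i',j+1)$ with $i<i'$. Then (H1) and (i) give $T(i',j)<T(i,j+1)$, so (H3) gives $T(i',j+1)<T(i,j+1)$.

These requirements determine a unique compatible $T$. It satisfies (H1) by (i), and (H2) by construction. For (H3), suppose $i<i'$ and $T(i',j)<T(i,j+1)$. By (i) and (H3) for $F$, the cell $(i',j+1)$ exists, and its letter is either smaller than $F(i,j+1)$ or equal to it and odd. In both cases $T(i',j+1)<T(i,j+1)$.

Hence $HQ_\alpha=\sum_{T\text{ standard}}F_{n,D(T)}(\mathcal Z)$ for every $\mathcal Z$. Comparing with the even case gives $HQ_\alpha=\Phi(CS_\alpha)$. ∎

## 3. Proofs of Theorems 1 and 2

On Laurent polynomials in $x_1,\dots,x_n$, define
$$\theta_i=(1-x_i/x_{i+1})^{-1}(s_i-1),\qquad \pi_i=1+\theta_i,$$
where $s_i$ exchanges $x_i$ and $x_{i+1}$. For $a\in\mathbb Z^n$, the Demazure atom $A_a$ and the key polynomial $\kappa_a$ both equal $x^a$ when $a$ is weakly decreasing. In general they are determined by
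$$A_{s_ia}=\theta_iA_a,\qquad \kappa_{s_ia}=\pi_i\kappa_a\qquad\text{when }a_i>a_{i+1}.$$
Both families are bases. Adding $\mathbf 1=(1,\dots,1)$ to $a$ multiplies each by $x_1\cdots x_n$.

Write $\bar f=f(x_1^{-1},\dots,x_n^{-1})$, let $\mathrm{CT}$ denote the constant term, and put
$$\Delta=\prod_{i<j}(1-x_i/x_j),\qquad (f,g)=\mathrm{CT}(fg\Delta).$$
Let $\mathrm{flat}(a)$ be $a$ with its zeros deleted. We use three published facts.

**(F1)** [LS] We have $\kappa_\gamma=\sum_{T\in\mathrm{Tab}(\gamma)}x^{\mathrm{wt}(T)}$ and $\kappa_c=\sum_{a\le c}A_a$. Here $\le$ is the Bruhat order on rearrangements of $c$. One moves up in this order by exchanging entries $c_i>c_j$ with $i<j$.

**(F2)** [FL, Theorem 15] We have $(A_{-a},\kappa_c)=\delta_{a,c}$ for $a,c\in\mathbb Z^n$.

**(F3)** [Ma, HLMW1, LMW] In $n$ variables, $\overline{CS_\alpha}=\sum A_{-a}$, summed over $a\in\mathbb N^n$ with $\mathrm{flat}(a)=\alpha$.

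To match the conventions of the sources, let $Jf=f(x_n^{-1},\dots,x_1^{-1})$. Since $J\theta_i=\theta_{n-i}J$, we have $JA_{\mathrm{rev}(a)}=A_{-a}$. Fact (F2) is published for nonnegative indices as $\mathrm{CT}(\kappa_c\cdot JA_{\mathrm{rev}(a)}\cdot\Delta)=\delta_{a,c}$, and it extends by shifting. Fact (F3) is the formula $CS_\alpha=\sum_{\mathrm{flat}(a)=\alpha}A_{\mathrm{rev}(a)}(x_n,\dots,x_1)$.

By (F2) and (F3), if $f=\sum f_\beta\,CS_\beta$ and $c\in\mathbb N^n$, then
$$f_{\mathrm{flat}(c)}=(\bar f,\kappa_c), \tag{2}$$
where $f$ is restricted to $n$ variables.

**Proof of Theorem 1.** By (2), the coefficient of $CS_\gamma$ in $CS_\alpha CS_\beta$ is
$$\mathrm{CT}\big(\overline{CS_\alpha}\;\overline{CS_\beta}\;\kappa_\gamma\,\Delta\big),\qquad n=\ell(\gamma). \tag{3}$$
Insert (F1) and the Vandermonde expansion $\Delta=\sum_w\operatorname{sgn}(w)\prod_i x_i^{w(i)-i}$. This shows that (3) equals $C^\gamma_{\alpha\beta}$. Applying $\Phi$ gives the product formula. The remaining statements follow from $s_\mu=\sum_{\lambda(\beta)=\mu}CS_\beta$ [HLMW1], the rule of [HLMW2], and Lemma 5. ∎

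**Proof of Theorem 2.** Statement 3 implies statement 1 by Theorem 1, and statement 1 clearly implies statement 2. Assume statement 2. By Lemma 5 we may work in $\mathrm{QSym}$, with $f=\sum f_\beta CS_\beta$.

Let $a\in\mathbb N^n$ and $M>\max_i a_i$. Then $\alpha=M\mathbf 1-a$ is a composition of length $n$, so $\overline{CS_\alpha}=A_{a-M\mathbf 1}$ in $n$ variables. By (2), the coefficient of the rectangle $CS_{M\mathbf 1}$ in $CS_\alpha f$ is
$$(A_{a-M\mathbf 1}\,\bar f,\;x^{M\mathbf 1})=(\bar f,A_a).$$
Thus $(\bar f,A_a)\ge0$ for all $n$ and all $a\in\mathbb N^n$. By (2) and (F1),
$$f_{\mathrm{flat}(c)}=\sum_{a\le c}(\bar f,A_a).$$
So $f_{\mathrm{flat}(c)}$ is nonnegative and weakly increasing in the Bruhat order.

Given $\beta$ and $i$, insert one zero and exchange it with $\beta_i$:
$$(\dots,\beta_i,\beta_{i+1},0,\dots)<(\dots,0,\beta_{i+1},\beta_i,\dots).$$
This relation holds regardless of the relative sizes of $\beta_i$ and $\beta_{i+1}$. Hence $f_\beta\le f_{s_i\beta}$, and the same argument applied to $s_i\beta$ gives equality. Therefore $f=\sum_\mu f_\mu s_\mu$ with all $f_\mu\ge0$. ∎

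## 4. Proof of Theorem 3

We first approximate atoms by products. We then encode $E$ in a program, convert the program into a constant term, and identify that constant term with (3).

### 4.1 A local formula for atoms

Define the *height* of $x^a$ as $-\sum_i ia_i$, so that $x_i/x_j$ has height $j-i$. Work in the ring of formal series with finitely many terms below any given height. In this ring $1-x_i/x_j$ is invertible for all $i\ne j$, and its inverse has only terms of nonnegative height. For $p\in\mathbb Z^n$, put
$$\Gamma_p=\prod_{i<j,\ p_i<p_j}(1-x_i/x_j)^{-1}.$$

**Lemma 6.** *Let $N\ge3$, and let $\varepsilon\in\{-1,0,1\}^n$ satisfy $|\varepsilon_i-\varepsilon_j|\le1$ whenever $p_i=p_j$. Then each of*
$$x^{-Np-\varepsilon}A_{Np+\varepsilon}\qquad\text{and}\qquad x^{-Np}\kappa_{Np}$$
*differs from $\Gamma_p$ only in terms of height at least $N-n(n+1)$.*

*Proof.* Write $p=w\lambda$, with $\lambda$ weakly decreasing and $w$ of minimal length. Put $a=w^{-1}(Np+\varepsilon)=N\lambda+\varepsilon'$.

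If $i<j$ and $a_i<a_j$, then $\lambda_i=\lambda_j$ and $a_j=a_i+1$. Thus $a$ is reached from its decreasing rearrangement by adjacent exchanges of entries that differ by one. Since $\theta_ix^b=x^{s_ib}$ when $b_i=b_{i+1}+1$, we get $A_a=x^a$.

Take a reduced word $w=s_{i_1}\cdots s_{i_r}$. By minimality, each exchange on the way from $\lambda$ to $p$ swaps a strictly decreasing adjacent pair. Since $N\ge3$, the same holds on the way from $a$ to $wa$. Hence
$$A_{Np+\varepsilon}=\theta_{i_1}\cdots\theta_{i_r}x^a=\sum_{\sigma\le w}f_\sigma\,x^{\sigma a}.$$
The last expression comes from expanding the operators and moving all permutations to the right. Each $f_\sigma$ is an integer polynomial in the elements $(1-x_i/x_j)^{-1}$, $i\neq j$, so its terms have nonnegative height.

Only the full subword contributes to $f_w$. It gives the product of $(1-x_i/x_j)^{-1}$ over the pairs $i<j$ with $w^{-1}(i)>w^{-1}(j)$. By minimality of $w$, this product is $\Gamma_p$.

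If $\sigma<w$, then $\sigma\lambda-w\lambda$ is a nonnegative integer combination of positive roots. It is nonzero by minimality of $w$, so $x^{\sigma\lambda-w\lambda}$ has height at least $1$. The height of $x^{\sigma\varepsilon'-w\varepsilon'}$ is at least $-n(n+1)$. Therefore $x^{\sigma a-wa}$ has height at least $N-n(n+1)$, which proves the claim for atoms.

For keys, use the same argument with $\varepsilon=0$ and $\pi_i$ in place of $\theta_i$. The coefficient of $s_i$ is the same in both operators. ∎

### 4.2 A register machine

Consider registers in positions $1,\dots,Q$ from left to right, each coloured black or white. Each holds an integer combination of symbols $X_1,\dots,X_m$, initially $0$. To *update* a register is to replace its value by the sum of the values of all registers of the opposite colour to its left.

A *program* is a sequence of updates, called steps. One step is designated *input $s$* for each $s\in[m]$, and one is designated *output $t$* for each $t\in[m']$. These steps are all distinct. At input $s$, we also add $X_s$ to the register after updating it.

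Let $\xi_j$ be the change in value at step $j$. For steps $i<j$, define
$$\eta_{ij}=\begin{cases}-1&\text{if they use the same register},\\ \phantom{-}1&\text{if the register of $i$ is left of that of $j$ and has the opposite colour},\\ \phantom{-}0&\text{otherwise.}\end{cases}$$
The value of a register is the sum of its past changes. Therefore
$$\xi_j=\sum_{i<j}\eta_{ij}\xi_i+\begin{cases}X_s&\text{if step $j$ is input $s$},\\0&\text{otherwise.}\end{cases} \tag{4}$$

**Lemma 7.** *From $E$ one can construct, in polynomial time, a program whose change at output $t$ is $\sum_sE_{st}X_s$ for every $t$. All inputs use one white register, and all outputs use one black register.*

*Proof.* Put $b=2\max|E_{st}|$, $Y_s=X_1+\dots+X_s$ and $E_{m+1,t}=0$. Arrange the following registers and groups of registers from left to right:
$$I,\quad R_1,G_1,\ R_2,G_2,\ \dots,\ R_m,G_m,\quad B_1,\dots,B_m,\quad H_1,\dots,H_{m'},\quad O.$$

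- $I$ and the $H_t$ are single white registers.
- $O$ and the $R_s$ are single black registers.
- $B_s$ is a group of $b(m+1-s)$ black registers.
- $G_s$ is a disjoint union of groups $G_{st}$ for $t\in[m']$, where $G_{st}$ has $b+E_{st}-E_{s+1,t}\ge0$ white registers.

*Phase 1.* For $s=1,\dots,m$, perform input $s$ at $I$, which sets its value to $X_s$. Then update $R_s$ and every register of $B_s$. All other white registers hold $0$, so each of these receives $X_s$.

*Phase 2.* Update every $H_t$. Each receives
$$Y_m+\sum_s b(m+1-s)X_s=Y_m+b\sum_sY_s.$$
Next update $I$, which becomes $0$. Then update every register of every $B_s$; these also become $0$. Finally update $O$, which now holds the sum of all white registers.

*Phase 3.* For $t=1,\dots,m'$, update $H_t$ and every register of $G_{1t},\dots,G_{mt}$, and then perform output $t$ at $O$. The value of $H_t$ drops to $Y_m$. Each register of $G_{st}$ changes from $0$ to $Y_s$. So the change at $O$ is
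$$-b\sum_sY_s+\sum_s(b+E_{st}-E_{s+1,t})Y_s=\sum_sE_{st}X_s.\qquad∎$$

### 4.3 The program as a constant term

Fix this program and let $d=\max(1,|u|,|v|)$. Give each step $j$ a block $Z_j$ of $d$ variables. List the blocks in time order to obtain $x_1,\dots,x_n$. Define $\varepsilon\in\{-1,0,1\}^n$ block by block:

- at input $s$, it consists of $d-u_s$ zeros followed by $u_s$ entries $-1$;
- at output $t$, it consists of $v_t$ ones followed by $d-v_t$ zeros;
- at every other step, it is zero.

We use plethystic notation, with $\Omega=\sum_{r\ge0}h_r$. Thus $\Omega[\eta Z\bar Z']=\prod_{z\in Z,\,z'\in Z'}(1-z/z')^{-\eta}$. Put $W_j=\sum_{i<j}\eta_{ij}Z_i$.

**Lemma 8.** $\displaystyle \mathrm{CT}\Big(x^\varepsilon\prod_j\Delta(Z_j)\,\Omega[W_j\bar Z_j]\Big)=K(E,u,v).$

*Proof.* The product of the $\Omega$ factors is symmetric in each block. For a block $Z$ and a weakly decreasing $\lambda\in\mathbb Z^d$, Weyl's character formula gives
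$$\sum_{w\in S_d}w\big(z^\lambda\Delta(Z)\big)=s_\lambda(Z)\,\Delta(Z)\,\overline{\Delta(Z)}=\sum_{w\in S_d}w\big(s_\lambda(Z)\Delta(Z)\big).$$
So, without changing the constant term, we may replace the part of $x^\varepsilon$ in block $j$ by $e_{u_s}[\bar Z_j]$ at input $s$, and by $e_{v_t}[Z_j]$ at output $t$.

Let $F$ be a symmetric function of degree at most $d$. Orthogonality of Schur polynomials gives $\mathrm{CT}_Z(F[Z]\,G[\bar Z]\,\Delta(Z))=\langle F,G\rangle$ for every symmetric function $G$, where $\langle\ ,\ \rangle$ is the Hall inner product. Multiplication by $\Omega[WX]$ is adjoint to the substitution $X\mapsto X+W$. Hence
$$\mathrm{CT}_Z\big(F[Z]\,e_r[\bar Z]\,\Omega[W\bar Z]\,\Delta(Z)\big)=\big\langle F[W+X],\,e_r[X]\big\rangle_X. \tag{5}$$
For $r=0$, the right side is $F[W]$.

Now eliminate the blocks from last to first, keeping a running factor $F$ that starts at $1$. On reaching step $j$, first multiply $F$ by $e_{v_t}[Z_j]$ if that step is output $t$. Then apply (5) to $Z_j$.

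- If step $j$ is not an input, this substitutes $W_j$ for $Z_j$ in $F$.
- If step $j$ is input $s$, this substitutes $W_j+X_s$ for $Z_j$ and pairs with $e_{u_s}[X_s]$. Here $X_s$ is a new alphabet.

The total degree of $F$ never exceeds $|v|\le d$, so (5) always applies. No subsequent operation involves $X_s$, so all pairings may be postponed to the end. By (4), the composite substitution sends $Z_j$ to $\xi_j$. By Lemma 7, the constant term is therefore
$$\Big\langle\prod_te_{v_t}\Big[\sum_sE_{st}X_s\Big],\ \prod_se_{u_s}[X_s]\Big\rangle,$$
with the Hall inner product taken in each $X_s$.

Apply the isometry $\omega$ in each $X_s$. It multiplies the $r$th power sum of $\sum_sE_{st}X_s$ by $(-1)^{r-1}$, so it turns every $e$ above into $h$. Pairing with $h_{u_s}[X_s]$ specializes $X_s$ to a single variable $x_s$ and extracts the coefficient of $x_s^{u_s}$. We obtain
$$[x^u]\prod_th_{v_t}\Big[\sum_sE_{st}x_s\Big]=K(E,u,v). \tag{6}$$
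This proves the lemma. ∎

### 4.4 The three compositions

Define $p,p',p''\in\mathbb Z^n$ as follows. If $x_i$ belongs to a step whose register is in position $\rho$, set
$$(p_i,p_i',p_i'')=\begin{cases}(\rho,\ 0,\ -\rho)&\text{if the register is white},\\(\rho,\ -Q,\ Q-\rho)&\text{if it is black.}\end{cases}$$
Then $p+p'+p''=0$. For $i<j$, count the coordinates in which the triple of $x_i$ is strictly smaller than the triple of $x_j$.

- If the registers coincide, the count is $0$.
- If they are different and have the same colour, the count is $1$.
- If they have opposite colours, exactly one of the last two coordinates contributes. The first coordinate contributes exactly when the register of $x_i$ is the one on the left.

The exponent of $1-x_i/x_j$ in $\Gamma_p\Gamma_{p'}\Gamma_{p''}\Delta$ is one minus this count. Comparing with the definition of $\eta$ gives
$$\Gamma_p\Gamma_{p'}\Gamma_{p''}\Delta=\prod_j\Delta(Z_j)\,\Omega[W_j\bar Z_j]. \tag{7}$$

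We have $p_i=p_j$ only when the registers coincide. Inputs and outputs use different registers, so $(p,\varepsilon)$ satisfies the hypothesis of Lemma 6.

Take $N=4n^2$. The errors in Lemma 6 then have height at least $2n^2$. All terms of $\Delta$ and of the $\Gamma$'s have nonnegative height, while $x^{-\varepsilon}$ has height at most $n^2$. So the errors do not affect the coefficient of $x^{-\varepsilon}$. By (7) and Lemma 8,
$$\mathrm{CT}\big(A_{Np+\varepsilon}\,A_{Np'}\,\kappa_{Np''}\,\Delta\big)=\mathrm{CT}\big(x^\varepsilon\,\Gamma_p\Gamma_{p'}\Gamma_{p''}\Delta\big)=K(E,u,v). \tag{8}$$

Finally, put $M=NQ+2$ and
$$\alpha=M\mathbf 1-Np-\varepsilon,\qquad \beta=\mathbf 1-Np',\qquad \gamma=(M+1)\mathbf 1+Np''.$$
Each has $n$ positive parts and polynomial size. The part sizes of $\beta$ are exactly $1$ and $NQ+1$.

By (F3), $\overline{CS_\alpha}=A_{-\alpha}$ and $\overline{CS_\beta}=A_{-\beta}$ in $n$ variables. The shifts by multiples of $\mathbf 1$ cancel, so (3) equals the left side of (8). This proves Theorem 3. ∎

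**Remark 9.** By (F2), the number (8) is the coefficient of $A_{-Np''}$ in $A_{Np+\varepsilon}A_{Np'}$. By Lemma 6, (8) also holds with $\kappa_{Np'}$ in place of $A_{Np'}$. So the same number is the coefficient of $\kappa_{-Np-\varepsilon}$ in $\kappa_{Np''}\kappa_{Np'}$. Shifting the indices makes them nonnegative. Thus Theorem 3 also holds for the structure constants of atoms and of keys.

## 5. Proof of Corollary 4

**Part 1.** Write $g=g_0-g_1$ with $g_0,g_1\in\#\mathsf P$. Given an input $z$, form a circuit with a selector bit $y_0$ that runs the verifier for $g_{y_0}$. The standard parsimonious reduction gives a CNF formula $\varphi$, with at most three literals per clause, such that $g(z)=\sum(-1)^{y_0}$ over its satisfying assignments.

We convert this to a signed exact cover problem. Let $\mathcal U$ consist of the variables, the clauses and the literal occurrences of $\varphi$. Form an indexed family $\mathcal F$ of subsets of $\mathcal U$ as follows.

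- For each variable $y$ and each truth value, take $y$ together with those occurrences of its literals that this value makes false.
- For each clause and each nonempty set of its literal occurrences, take the clause together with that set.

An exact cover chooses a truth value for every variable. It must then choose, for each clause, exactly the set of its true occurrences, and this set must be nonempty. So exact covers correspond bijectively to satisfying assignments. Give weight $w_S=-1$ to the set for $y_0=1$, and weight $w_S=1$ to all others. Then
$$g(z)=\sum_{\text{exact covers }\mathcal C}\ \prod_{S\in\mathcal C}w_S.$$

For each $S\in\mathcal F$, choose signs $c_{S,a}=\pm1$ for $a\in S$, with product $-w_S$. Put
$$\Pi=\prod_{a\in\mathcal U}\Big(\sum_{S\ni a}c_{S,a}x_S\Big)\cdot\prod_{S\in\mathcal F}\big(x_S^{|S|}-x_0^{|S|}\big).$$
Consider the coefficient of $x_0^{|\mathcal U|}\prod_Sx_S^{|S|}$ in $\Pi$. In the second product, let $\mathcal C$ be the family of sets for which $-x_0^{|S|}$ is chosen. The first product must then supply $\prod_{S\in\mathcal C}x_S^{|S|}$.

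The variable $x_S$ occurs in exactly $|S|$ factors of the first product. So this is possible precisely when $\mathcal C$ is an exact cover, and then in exactly one way. The contribution is $\prod_{S\in\mathcal C}(-1)(-w_S)$. Hence the coefficient is $g(z)$.

Each linear factor of $\Pi$ has the form $h_1[\,\cdot\,]$, and
$$x_S^{r}-x_0^{r}=h_1[x_S-x_0]\;h_{r-1}[x_S+x_0].$$
By (6), the coefficient equals $K(E,u,v)$ for data of polynomial size, with all $E_{st}\in\{-1,0,1\}$. Now apply Theorem 3.

**Part 2.** The classes $\mathsf{C_=P}$ and $\mathsf{PP}$ consist of the languages $\{g=0\}$ and $\{g>0\}$, respectively, for $g\in\mathsf{GapP}$. Hardness follows from part 1. Membership holds because $C^\gamma_{\alpha\beta}$ is in $\mathsf{GapP}$, by Theorem 1 or [PR].

**Part 3.** We argue as Ikenmeyer, Pak and Panova [IPP] do for symmetric group characters. Suppose such a $\#\mathsf P$ function exists. For any $g\in\mathsf{GapP}$, apply part 1 to the nonnegative function $g^2\in\mathsf{GapP}$. This gives $g^2\in\#\mathsf P$, so $\{g\ne0\}\in\mathsf{NP}$. Thus $\mathsf{C_=P}\subseteq\mathsf{coNP}$.

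Answers to $\#\mathsf P$ queries can be guessed and then verified with a $\mathsf{C_=P}$ oracle. With Toda's theorem [To], this gives
$$\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\mathsf{C_=P}}\subseteq\Sigma_2^{\mathsf p}.$$

For atoms and keys, use Remark 9 in place of Theorem 3, and [PR] for membership in $\mathsf{GapP}$. ∎
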